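\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ind{\mathbf{1}}
\def\AA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\II{\mathcal{I}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\eps{\epsilon}

\newcommand{\acc}[1]{\left\{#1\right\}}
\newcommand{\bra}[1]{\left\langle#1\right\rangle}
\newcommand{\cro}[1]{\left[#1\right]}
\newcommand{\pare}[1]{\left(#1\right)}
\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\va}[1]{\left|#1\right|}
\newcommand{\head}[1]{\par\vspace{.4cm}\noindent{\bf #1}}
\newcommand{\fin}{\hspace*{\fill}\rule{2mm}{2mm}\par}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE LARGE DEVIATIONS PRINCIPLES FOR
BROWNIAN MOTION IN A RANDOM SCENERY.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
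\end{center}
\vspace{.8cm}

{\bf Abstract.}
{\small Asselah and Castell proved annealed and quenched large deviations
principles for $\frac1t\int_0^t\xi(B_s)\,ds$, where $B$ is a Brownian motion
in $\R^d$ and $\xi$ takes bounded i.i.d.\ values on unit cubes. We give a
short proof of both theorems. We freeze the scenery, average it over blocks,
and apply Cram\'er's theorem on the real line to each block. The argument needs
no infinite-dimensional large deviations principle and no compactification.}
\vspace{.5cm}

Random scenery. Large deviations. Coarse graining.

{\em Running title:} Random scenery by block averaging.

\section{Introduction.}

Let $B$ be a Brownian motion in $\R^d$, with occupation measure
$L_t\triangleq\frac1t\int_0^t\delta_{B_s}ds$. Let $\xi$ be an independent field
taking i.i.d., bounded and centered values on the unit cubes of the lattice.
We are concerned with the probability that the time average
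$\bra{L_t,\xi}=\frac1t\int_0^t\xi(B_s)\,ds$ is far from zero.

The discrete analogue is the random walk in random scenery. Its fluctuations
were found by Kesten and Spitzer \cite{KS}, and by Bolthausen \cite{Bo} in the
plane. For the present model, Asselah and Castell \cite{AC} established two
large deviations principles (LDP). The annealed one has speed $t^{d/(d+2)}$,
and the quenched one has speed $t/(\log t)^{2/d}$. Gantert, K\"onig and Shi
\cite{GKS} extended the annealed result to random walks in unbounded sceneries,
using an LDP for the local times and an analysis of high moments. Castell
\cite{Ca} later checked that the quenched rate function vanishes only at the
origin. Our aim is to prove the two theorems of \cite{AC}, in full, by simpler
means.

Let us recall the heuristics of \cite{AC}. Shrink space by a factor $r$, so
that the time horizon becomes $\tau=t/r^2$. The occupation measure imitates a
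measure $\mu$ with probability about $e^{-\tau\LL(\mu)}$, where $\LL$ is the
Donsker--Varadhan functional. The shrunken scenery imitates a profile $u$ with
probability about $e^{-r^dI(u)}$, where $I(u)=\int H(u)$ and $H$ is the
Cram\'er transform of $\xi(0)$. In the annealed case both prices are paid, and
they balance when $\tau=r^d$. In the quenched case about $\tau^d$ locations are
within reach, so that for $\tau=e^{r^d}$ every profile with $I(u)<d$ is
available for free.

The annealed rate function need not be convex, and thus cannot be read from the
annealed Laplace transform. The proof in \cite{AC} mollifies the field,
integrates it out, and folds the path onto a torus. It then applies the
Donsker--Varadhan LDP and Varadhan's lemma, solves a duality problem in a
function space, and unfolds the torus.

We integrate in the opposite order. When the scenery is frozen the problem
{\em is} convex, and the Feynman--Kac formula bounds the probability of
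exceeding $y$ in terms of the least value of $\LL(\mu)$ compatible with $y$.
In this variational problem, the Poincar\'e inequality lets us average the
scenery over small blocks. We then {\em erase all the block averages of modulus
at most $\eps$}, and call $u$ what is left. This moves $y$ by at most $\eps$.
By the mere definition of the annealed rate $\II$, the frozen probability is at
most about $\exp(-\tau\II(y)+\tau I(u))$. Now, the path can reach only
polynomially many blocks, while the chance that a block survives the erasure is
smaller than any power of $t$. As a result $\E[e^{\theta\tau I(u)}]\to1$ for
each $\theta<1$, which proves the annealed upper bound.

The same blocks serve for the three other bounds. For the quenched upper bound,
a union bound shows that on every reachable cube of fixed size the averaged
scenery has cost $I$ at most $d+o(1)$. It is thus itself a competitor in the
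formula for the rate function. For the lower bounds, we prescribe the block
averages one by one.

Several ingredients are borrowed. The rescaling and the strategies behind the
lower bounds, including the visit of several favorable regions in succession,
come from \cite{AC0,AC}. Lemma~\ref{up} is a variant of an inequality of Wu
\cite{Wu}. Lemma~\ref{low} is the change of drift argument of Donsker and
Varadhan \cite{DV}, made uniform in the potential. The quenched upper bound uses
the IMS localization formula, which also underlies the lemma of G\"artner and
K\"onig \cite{GK} used in \cite{AC}. Finally, coarse graining the medium and
keeping only its atypical boxes is a familiar idea in trapping problems; see
Sznitman \cite{Sz} and Ding, Fukushima, Sun and Xu \cite{DFSX}. Our contribution
is the observation that, for the present model, exponential moments of $I$
evaluated at the block averages already give both sharp upper bounds.

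Section~\ref{cadre} contains the statements. The annealed theorem is proved in
section~\ref{anneal} and the quenched one in section~\ref{quench}. Two estimates
for a deterministic potential, and the elementary properties of the rate
functions, are proved in section~\ref{lemmes}.

\section{Notations and results.}
\label{cadre}

{\bf The random scenery.} The variables $\{\xi(j),j\in\Z^d\}$ are i.i.d.\ under
$\P$, with
\begin{equation}\label{hyp}
|\xi(0)|\le1,\qquad \E[\xi(0)]=0,\qquad \E[\xi(0)^2]\ne0 .
\end{equation}
We put $\xi(x)\triangleq\xi([x])$ for $x\in\R^d$, where $[x]$ is the
coordinatewise integer part. Let $m$ and $M$ be the essential infimum and
supremum of $\xi(0)$, and let
\[
H(x)\triangleq\sup_{\alpha\in\R}\acc{\alpha x-\log\E[e^{\alpha\xi(0)}]} .
\]
This function is convex, zero at $0$, finite on $]m,M[$ and infinite off
$[m,M]$. By Hoeffding's bound $\E[e^{\alpha\xi(0)}]\le e^{\alpha^2/2}$ and by
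convexity,
\begin{equation}\label{H}
H(x)\ge x^2/2,\qquad H(\theta x)\le\theta H(x)\quad(0<\theta\le1).
\end{equation}
Let $\BB_1$ be the set of Borel functions from $\R^d$ to $[-1,1]$, and set
$I(u)\triangleq\int_{\R^d}H(u(x))\,dx$ for $u\in\BB_1$. We write
$Q_A\triangleq[-A,A[^d$.

\head{The Brownian motion.} Its law starting from $x$ is $P_x$, the density of
$B_s$ under $P_0$ is $p_s$, and $\tilde P_0\triangleq\P\otimes P_0$. We write
$\bra{\mu,V}\triangleq\int V\,d\mu$. Let $\MM$ be the set of probability
measures $\mu=f^2dx$, with $f\in H^1(\R^d)$ nonnegative and compactly supported,
and let
\[
\LL(\mu)\triangleq\tfrac12\nor{\nabla f}_2^2 .
\]
Dilations show that $\inf_\MM\LL=0$. Both $\MM$ and $\LL$ are convex, since the
Cauchy--Schwarz inequality gives, for $0\le a\le1$,
\begin{equation}\label{conv}
\va{\nabla\sqrt{af_1^2+(1-a)f_2^2}}^2\le a|\nabla f_1|^2+(1-a)|\nabla f_2|^2 .
\end{equation}
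For bounded $V$, the bottom of the spectrum of $-\frac12\triangle-V$ in
$L^2(\R^d)$ is
\[
\lambda(V)\triangleq\inf_{\mu\in\MM}\acc{\LL(\mu)-\bra{\mu,V}} .
\]
We use the Fenchel--Moreau theorem on the line: if $G:\R\to[0,\infty]$ is convex
and not identically infinite, its double Legendre transform $G^{**}$ is its
greatest lower semi-continuous (l.s.c.) minorant. By convention,
$\inf\emptyset=\infty$.

\head{The annealed large deviations principle.} Let $\tilde\II$ be the greatest
l.s.c.\ minorant of
\[
\II(y)\triangleq\inf\acc{I(u)+\LL(\mu):\ u\in\BB_1,\ \mu\in\MM,\ \bra{\mu,u}=y}.
\]

\begin{theo}[{\cite[Theorem 2.2]{AC}}]\label{tha}
Under \eqref{hyp}, every Borel set $F\subset\R$ satisfies
\begin{align*}
\varlimsup_{t\to\infty}t^{-\frac d{d+2}}\log\tilde P_0\cro{\bra{L_t,\xi}\in F}
&\le-\inf_{\bar F}\tilde\II ,\\
\varliminf_{t\to\infty}t^{-\frac d{d+2}}\log\tilde P_0\cro{\bra{L_t,\xi}\in F}
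&\ge-\inf_{F^\circ}\tilde\II .
\end{align*}
\end{theo}

\head{The quenched large deviations principle.} Set
\[
l(\alpha)\triangleq\inf\acc{\lambda(\alpha u):\ u\in\BB_1,\ I(u)\le d},
\qquad
J(y)\triangleq\sup_{\alpha\in\R}\acc{\alpha y+l(\alpha)} .
\]

\begin{theo}[{\cite[Theorem 2.3]{AC}}]\label{thq}
Let $\rho=\rho(t)>0$ solve $t=\rho^2\exp(\rho^d)$. Under \eqref{hyp}, for
$\P$-almost every scenery, every Borel set $F\subset\R$ satisfies
\begin{align*}
\varlimsup_{t\to\infty}\frac{\rho^2}t\log P_0\cro{\bra{L_t,\xi}\in F}
&\le-\inf_{\bar F}J ,\\
\varliminf_{t\to\infty}\frac{\rho^2}t\log P_0\cro{\bra{L_t,\xi}\in F}
&\ge-\inf_{F^\circ}J .
\end{align*}
\end{theo}

The remaining assertions of the two theorems of \cite{AC} describe the rate
functions. They are derived from the definitions in section~\ref{lemmes}.

\begin{lemma}\label{rates}
The functions $\tilde\II$ and $J$ are nonnegative, l.s.c., zero at $0$,
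nondecreasing on $\R^+$, nonincreasing on $\R^-$, finite on $]m,M[$ and infinite
off $[m,M]$. The function $J$ is convex. If $d\le4$, then
$\varliminf_{y\to0}\tilde\II(y)/|y|^{4/(d+2)}>0$.
\end{lemma}

\section{Annealed bounds.}
\label{anneal}

The lemmas of this section apply to both settings, and are used again in
section~\ref{quench}.

\subsection{Averaging the field.}

Take $\rho=t^{1/(d+2)}$ in the annealed case, and $\rho$ as in Theorem~\ref{thq}
in the quenched case. The speed is $t/\rho^2$ in both. We round $\rho$ up to a
perfect square:
\[
k\triangleq\lceil\sqrt\rho\,\rceil,\qquad r\triangleq k^2,\qquad
n\triangleq k^d,\qquad \tau\triangleq t/r^2,\qquad \xi_r(x)\triangleq\xi(rx).
\]
Since $r\ge\rho$ and $r\sim\rho$, we may use $\tau$ as the speed, and we have
\[
\tau\le r^d,\quad \tau\sim r^d\quad\mbox{(annealed)};\qquad
\tau\le e^{r^d},\quad \log\tau\sim r^d\quad\mbox{(quenched)}.
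\]
For each scenery, Brownian scaling shows that $\bra{L_t,\xi}$ and
$\bra{L_\tau,\xi_r}$ have the same law under $P_0$.

A {\em block} is a cube $(j+[0,1[^d)/k$ with $j\in\Z^d$. We denote by $\Pi V$
the function equal, on each block, to the mean of $V$ over that block.

\begin{lemma}\label{poinc}
There is a constant $C_d$ such that, for $V\in\BB_1$ and $\mu\in\MM$,
\[
\va{\bra{\mu,V-\Pi V}}\le C_d\sqrt{\LL(\mu)}/k .
\]
\end{lemma}

\noindent{\bf Proof.} Let $\mu=f^2dx$. On a cube of side $1/k$, the $L^1$
Poincar\'e inequality bounds the $L^1$ distance from a function to its mean by
$C/k$ times the $L^1$ norm of its gradient. Summing over blocks,
\[
\va{\bra{\mu,V-\Pi V}}=\va{\int V\,(f^2-\Pi(f^2))}
\le\frac Ck\nor{\nabla(f^2)}_1\le\frac{2C}k\nor{\nabla f}_2 .
\]
\fin

The values of $\Pi\xi_r$ on the blocks are independent copies of $X_n$, the mean
of $n$ independent copies of $\xi(0)$. Put $Z_n\triangleq nH(X_n)$. A block has
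volume $1/n$, and $r^d=n^2$. Hence, if $D$ is a finite union of blocks,
\begin{equation}\label{sum}
r^d\int_DH(\Pi\xi_r)\ \mbox{ is a sum of $n|D|$ independent copies of $Z_n$.}
\end{equation}

\begin{lemma}\label{cramer}
For $0<\theta<1$ and $s\ge0$,
\[
\E\cro{e^{\theta Z_n};\,Z_n\ge s}\le\frac2{1-\theta}\,e^{-(1-\theta)s}.
\]
\end{lemma}

\noindent{\bf Proof.} The set $\{x\ge0:nH(x)\ge s\}$ is a half-line. At each of
its points, Chernoff's bound gives $\P[X_n\ge x]\le e^{-nH(x)}\le e^{-s}$. So
$X_n$ belongs to it with probability at most $e^{-s}$. The same holds on $\R^-$,
whence $\P[Z_n\ge s]\le2e^{-s}$. The expectation is therefore at most
$2e^{-(1-\theta)s}+2\theta\int_s^\infty e^{-(1-\theta)x}dx$.
\fin

\subsection{The annealed lower bound.}

The first lemma gives the price paid by the path. It is proved in
section~\ref{lemmes}. The freedom in the starting point and the control of the
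endpoint matter only in the quenched case.

\begin{lemma}\label{low}
Let $\mu\in\MM$ and $0<\eps<1$. There is $T_0$ such that, for all $T\ge T_0$,
$V\in\BB_1$ and $|x|\le T/\log T$,
\[
P_x\cro{\va{\bra{L_T-\mu,V}}\le\eps;\ |B_T|\le\sqrt T}\ge e^{-T(\LL(\mu)+\eps)} .
\]
\end{lemma}

The second lemma gives the price paid by the scenery.

\begin{lemma}\label{field}
For $\mu\in\MM$, $u\in\BB_1$ and $\eps>0$,
\[
\varliminf_{k\to\infty}r^{-d}\log\P\cro{\va{\bra{\mu,\xi_r-u}}\le\eps}\ge-I(u).
\]
\end{lemma}

\noindent{\bf Proof.} Choose an integer $A$ with $\mu(Q_A)=1$. Let $w$ be
obtained by rounding $\Pi u$ towards zero to a multiple of $\eps/3$. By
\eqref{H} and Jensen's inequality, $I(w)\le I(\Pi u)\le I(u)$. Cram\'er's theorem
\cite[Theorem 2.2.3]{DZ} gives
\[
\P\cro{|X_n-x|<\eps/3}\ge e^{-n(H(x)+o(1))},
\]
uniformly over the finitely many multiples $x$ of $\eps/3$ in $[-1,1]$. We
multiply these bounds over the $n|Q_A|$ blocks of $Q_A$:
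\[
\P\cro{|\Pi\xi_r-w|<\eps/3\mbox{ on }Q_A}\ge e^{-r^d(I(u)+o(1))}.
\]
On this event $|\bra{\mu,\Pi\xi_r-\Pi u}|\le2\eps/3$. By Lemma~\ref{poinc},
removing $\Pi$ from both terms adds at most $2C_d\sqrt{\LL(\mu)}/k$, which tends
to zero.
\fin
\vspace{.3cm}

Let $U$ be open, and let $\mu\in\MM$ and $u\in\BB_1$ satisfy $\bra{\mu,u}\in U$.
Take $\eps$ so small that $U$ contains all points within $2\eps$ of
$\bra{\mu,u}$. On the event of Lemma~\ref{field}, we apply Lemma~\ref{low} with
$V=\xi_r$ and $T=\tau$. Since $r^d\sim\tau$,
\[
\varliminf_{t\to\infty}\frac1\tau\log\tilde P_0\cro{\bra{L_t,\xi}\in U}
\ge-I(u)-\LL(\mu)-\eps .
\]
We let $\eps\to0$ and optimize over $(\mu,u)$. As $U$ is open,
$\inf_U\II=\inf_U\tilde\II$, and the lower bound of Theorem~\ref{tha} follows.

\subsection{The annealed upper bound.}
\label{aub}

For $V\in\BB_1$, set
\[
G_V(y)\triangleq\inf\acc{\LL(\mu):\ \mu\in\MM,\ \bra{\mu,V}\ge y}.
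\]
The next consequence of the Feynman--Kac formula is proved in
section~\ref{lemmes}.

\begin{lemma}\label{up}
For $V\in\BB_1$, $T\ge1$, $R>0$ and $y\in\R$,
\[
P_0\cro{\bra{L_T,V}\ge y;\ B_T\in Q_R}\le(2R)^{d/2}\,e^{-TG_V(y-3/T)} .
\]
\end{lemma}

We choose $R\triangleq r^{d+1}$ in the annealed case, and
$R\triangleq r\lceil e^{r^d}\rceil$ in the quenched case. Thus $R$ is an integer,
$R\ge r\tau$ and $\log R=o(\tau)$. The averaged scenery within reach of the path
is
\[
v\triangleq\ind_{Q_R}\,\Pi\xi_r .
\]

\begin{lemma}\label{frozen}
Let $c,\eps>0$. There is $t_0$ such that, for all $t\ge t_0$, all sceneries and
all $y\in\R$,
\[
P_0\cro{\bra{L_t,\xi}\ge y}\le\exp\pare{\eps\tau-\tau\min\{c,G_v(y-\eps)\}} .
\]
\end{lemma}

\noindent{\bf Proof.} Let $V=\ind_{Q_R}\xi_r$, so that $v=\Pi V$. For large $t$
we have $3/\tau+C_d\sqrt c/k\le\eps$. By Lemma~\ref{poinc}, a measure with
$\bra{\mu,V}\ge y-3/\tau$ then satisfies $\LL(\mu)>c$ or $\bra{\mu,v}\ge y-\eps$.
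This means that
\[
G_V(y-3/\tau)\ge\min\{c,G_v(y-\eps)\}.
\]
The path leaves $Q_R$ by time $\tau$ with probability at most
$2d\,e^{-R^2/(2\tau)}\le2d\,e^{-r^2\tau/2}$, which is eventually less than
$e^{-c\tau}$. If it does not, then $\bra{L_\tau,\xi_r}=\bra{L_\tau,V}$ and
Lemma~\ref{up} applies. Finally, $1+(2R)^{d/2}\le e^{\eps\tau}$ for large $t$.
\fin

\head{Proof of the upper bound in Theorem~\ref{tha}.} We first show that, for
$y>0$,
\begin{equation}\label{tail}
\varlimsup_{t\to\infty}\frac1\tau\log\tilde P_0\cro{\bra{L_t,\xi}\ge y}
\le-\tilde\II(y).
\end{equation}
We may assume that $\tilde\II(y)>0$. Fix $0<c<\tilde\II(y)$ and $0<\theta<1$.
Since $\tilde\II$ is l.s.c.\ and nondecreasing on $\R^+$, we have $\II\ge c$ on
$[y-2\eps,\infty[$ for all small $\eps>0$. We erase the small block averages by
setting
\[
u\triangleq v\,\ind_{\{|v|>\eps\}} .
\]
If $\bra{\mu,v}\ge y-\eps$, then $\bra{\mu,u}\ge y-2\eps$, and the definition of
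$\II$ gives $\LL(\mu)+I(u)\ge c$. Hence $\min\{c,G_v(y-\eps)\}\ge c-I(u)$. A
probability is at most its $\theta$-th power, and $\tau\le r^d$. So
Lemma~\ref{frozen} yields, for large $t$,
\[
\tilde P_0\cro{\bra{L_t,\xi}\ge y}
\le e^{-\theta\tau(c-\eps)}\ \E\cro{e^{\theta r^dI(u)}} .
\]
As in \eqref{sum}, $r^dI(u)$ is a sum of $n(2R)^d$ independent copies of
$Z_n\ind_{\{|X_n|>\eps\}}$. By \eqref{H}, $|X_n|>\eps$ forces
$Z_n\ge n\eps^2/2$. Therefore, by Lemma~\ref{cramer},
\[
\E\cro{e^{\theta r^dI(u)}}
\le\pare{1+\frac2{1-\theta}\,e^{-(1-\theta)n\eps^2/2}}^{n(2R)^d}.
\]
The right side tends to $1$, because $n(2R)^d=2^dn^{2d+3}$. Letting $\eps\to0$,
$\theta\to1$ and $c\to\tilde\II(y)$ proves \eqref{tail}.

Applying \eqref{tail} to $-\xi$ gives the same bound for the left tail. A closed
set which avoids $0$ is covered by at most two half-lines which avoid $0$ and
whose endpoints belong to the set. For a closed set containing $0$ there is
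nothing to prove, since $\tilde\II(0)=0$.
\fin

\section{Quenched bounds.}
\label{quench}

We now use the quenched scales. The fields $\xi_r$ and $v$ depend on $t$ only
through the integer $k$. The Borel--Cantelli lemma, applied along $k$, thus gives
statements valid for all large real $t$.

\subsection{Quenched upper bound.}

{\bf Step 1. The local cost of the field.} We claim that $\P$-a.s., for every
integer $A\ge1$ and rational $\theta\in\,]0,1[$, and for all large $k$,
\begin{equation}\label{local}
\sup_{z\in\R^d}\int_{z+Q_A}H(v)\le d/\theta^2 .
\end{equation}
Each $z+Q_A$ lies in a cube $j+Q_{A+1}$ with $j\in\Z^d$, and at most
$(2R+2A+2)^d$ of these cubes meet $Q_R$. We use \eqref{sum}, Markov's inequality
and Lemma~\ref{cramer} with $s=0$. The probability that \eqref{local} fails is at
most
\[
(2R+2A+2)^d\pare{\frac2{1-\theta}}^{n(2A+2)^d}e^{-r^dd/\theta}
=e^{-r^d(d/\theta-d+o(1))},
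\]
since $\log R\sim r^d$ and $n=o(r^d)$. This is summable in $k$, which proves the
claim.

\head{Step 2. Localization.} Given $\eps>0$, choose a smooth compactly supported
$\chi\ge0$ with $\nor\chi_2=1$ and $\frac12\nor{\nabla\chi}_2^2\le\eps$. Let $A$
be an integer such that $Q_A$ contains its support. We show that \eqref{local}
implies
\begin{equation}\label{ims}
\LL(\mu)+\eps\ge J\pare{\theta^2\bra{\mu,v}}\qquad\mbox{for all }\mu\in\MM .
\end{equation}
Write $\mu=f^2dx$, and put $f_z\triangleq f\,\chi(\cdot-z)$ for $z\in\R^d$. Since
$\int\chi\nabla\chi=0$,
\[
\int f_z^2\,dz=f^2,\qquad
\int\nor{\nabla f_z}_2^2\,dz=\nor{\nabla f}_2^2+\nor{\nabla\chi}_2^2 .
\]
By \eqref{H} and \eqref{local}, $I(\theta^2v\ind_{z+Q_A})\le d$. As $f_z$
vanishes off $z+Q_A$, the definition of $l$ gives, for every $\alpha\in\R$,
\[
\tfrac12\nor{\nabla f_z}_2^2\ge\alpha\theta^2\int vf_z^2\,dx+l(\alpha)\nor{f_z}_2^2 .
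\]
Integrating in $z$, we get $\LL(\mu)+\eps\ge\alpha\theta^2\bra{\mu,v}+l(\alpha)$.
The supremum over $\alpha$ is \eqref{ims}.

\head{Step 3. Conclusion.} Fix a scenery for which Step 1 holds. Let $y>0$ and
$0<c<J(y)$. Since $J$ is l.s.c.\ and nondecreasing on $\R^+$, we have $J\ge c$ on
$[\theta^2(y-\eps),\infty[$ when $\eps$ is small and $\theta$ is a rational close
to $1$. By \eqref{ims}, $G_v(y-\eps)\ge c-\eps$ for large $t$.
Lemma~\ref{frozen} then gives
\[
P_0\cro{\bra{L_t,\xi}\ge y}\le e^{-\tau(c-2\eps)}
\]
for large $t$. We let $\eps\to0$ and $c\to J(y)$, and pass from half-lines to
closed sets as in section~\ref{aub}. This is the upper bound of
Theorem~\ref{thq}.
\fin

\subsection{Quenched lower bound.}

{\bf Step 1. Finding a profile.} Let $\mu\in\MM$, $\eps>0$, and $u\in\BB_1$ with
$I(u)<d$. We claim that $\P$-a.s., for all large $t$, there is $z\in\Z^d$ with
\begin{equation}\label{island}
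|z|\le\tau/(\log\tau)^2,\qquad \va{\bra{\mu,\xi_r(z+\cdot)-u}}\le\eps .
\end{equation}
Choose $\gamma$ with $I(u)/d<\gamma<1$, and an integer $A$ with $\mu(Q_A)=1$.
There are $e^{(\gamma d+o(1))r^d}$ points $z\in2A\Z^d$ with
$|z|\le e^{\gamma r^d}$. As $e^{\gamma r^d}=\tau^{\gamma+o(1)}$, they all satisfy
the first condition for large $t$. Since $r$ is an integer, the second condition
defines independent events of equal probability as $z$ runs over these points. By
Lemma~\ref{field}, the probability that none of them occurs is at most
\[
\exp\pare{-e^{(\gamma d-I(u)+o(1))r^d}},
\]
which is summable in $k$.

\head{Step 2. Visiting several profiles.} A {\em strategy} is a finite family
$(a_j,\mu_j,u_j)_{1\le j\le N}$ with $a_j>0$, $\sum a_j=1$, $\mu_j\in\MM$,
$u_j\in\BB_1$ and $I(u_j)<d$. Its {\em value} is $y=\sum a_j\bra{\mu_j,u_j}$, and
its {\em cost} is $c=\sum a_j\LL(\mu_j)$. For a given strategy and $0<\eps<1$, we
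claim that $\P$-a.s., for all large $t$,
\begin{equation}\label{strategy}
P_0\cro{\va{\bra{L_t,\xi}-y}\le2\eps}\ge e^{-\tau(c+\eps)} .
\end{equation}
Let $z_j$ be given by \eqref{island} for $(\mu_j,u_j)$, and put $z_0=0$ and
$T_j=a_j\tau$. If $|x-z_{j-1}|\le\sqrt\tau$ and $t$ is large, then
\[
|x-z_j|\le\sqrt\tau+2\tau/(\log\tau)^2\le T_j/\log T_j .
\]
Lemma~\ref{low}, with $V=\xi_r(z_j+\cdot)$ and starting point $x-z_j$, shows that
\[
P_x\cro{\va{\bra{L_{T_j},\xi_r}-\bra{\mu_j,u_j}}\le2\eps;\
|B_{T_j}-z_j|\le\sqrt\tau}\ge e^{-T_j(\LL(\mu_j)+\eps)} .
\]
By the Markov property these $N$ bounds multiply, and \eqref{strategy} follows.

\head{Step 3. Conclusion.} Let $K(y)$ be the infimum of the costs of the
strategies of value $y$. Two strategies can be mixed, so $K$ is convex. Also
$K\ge0$ and $K(0)=0$. Its Legendre transform is
\[
K^*(\alpha)=\sup\acc{\alpha\bra{\mu,u}-\LL(\mu):\
\mu\in\MM,\ u\in\BB_1,\ I(u)<d}=-l(\alpha).
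\]
For the last equality, note that $I(u)\le d$ implies $I(\theta u)<d$ for
$0<\theta<1$, and let $\theta\to1$. Hence $J=K^{**}$ is the greatest l.s.c.\
minorant of $K$, and $\inf_UJ=\inf_UK$ for every open set $U$.

Let $U$ be an open interval with rational endpoints and $\inf_UJ<\infty$. Choose
a sequence of strategies with values in $U$, whose costs tend to $\inf_UJ$.
Applying \eqref{strategy} to each of them, with small rational $\eps$, we find
that $\P$-a.s.
\[
\varliminf_{t\to\infty}\frac1\tau\log P_0\cro{\bra{L_t,\xi}\in U}\ge-\inf_UJ .
\]
There are countably many rational intervals, and every open set is a union of
them. So the lower bound of Theorem~\ref{thq} holds for all $F$ outside a single
null set.
\fin

\section{Technical lemmas.}
\label{lemmes}

{\bf Proof of Lemma~\ref{rates}.}
We have $\II\ge0$, and the choice $u=0$ gives $\II(0)=0$. Replacing $u$ by
$\theta u$ gives $\II(\theta y)\le\II(y)$ for $0<\theta\le1$. If $I(u)<\infty$,
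then $m\le u\le M$ a.e., so $\II$ is infinite off $[m,M]$. These properties pass
to $\tilde\II$.

The function $J$ is a supremum of affine functions, hence convex and l.s.c. From
$l\le0=l(0)$ we get $J\ge0=J(0)$, and the monotonicity follows by convexity. From
$l(\alpha)\ge-\max(\alpha m,\alpha M)$ we get $J=\infty$ off $[m,M]$.

If $y\in\,]m,M[$, take a ball $D$ with $H(y)|D|\le d$, a measure $\mu\in\MM$
carried by $D$, and $u=y\ind_D$. Then $\tilde\II(y)\le d+\LL(\mu)$. Also
$l(\alpha)\le\LL(\mu)-\alpha y$ for all $\alpha$, so that $J(y)\le\LL(\mu)$.

For $d\le4$, the Gagliardo--Nirenberg--Sobolev inequality reads
$\nor f_4\le C\nor{\nabla f}_2^{d/4}\nor f_2^{1-d/4}$. Together with \eqref{H},
it gives, for $\mu=f^2dx\in\MM$ and $u\in\BB_1$,
\[
|\bra{\mu,u}|\le\nor u_2\nor f_4^2\le C'I(u)^{1/2}\LL(\mu)^{d/4}
\le C'\pare{I(u)+\LL(\mu)}^{(d+2)/4}.
\]
So the continuous function $(|y|/C')^{4/(d+2)}$ lies below $\II$, and therefore
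below $\tilde\II$. (This last argument is that of \cite{AC}.)
\fin

\head{Proof of Lemma~\ref{low}.}
Let $\mu=f^2dx$. Take $\varphi\in C_c^\infty(\R^d)$ close to $f$ in $H^1$, with
$\nor\varphi_2=1$, and take $\delta>0$ small. By \eqref{conv}, we can arrange that
the density $g\triangleq(1-\delta)\varphi^2+\delta p_1$ satisfies
\[
\nor{g-f^2}_1\le\eps/3,\qquad
\tfrac12\nor{\nabla\sqrt g}_2^2\le\LL(\mu)+\eps/2 .
\]
The drift $b\triangleq\nabla\log\sqrt g$ is smooth, and $b(z)=-z/2$ outside a
compact set. Let $S=\eps T/6$. Let $\hat P$ be the law on $[0,T-S]$ of the
diffusion $dY_s=b(Y_s)\,ds+dW_s$, where $W$ is a Brownian motion and $Y_0$ has
density $g$. This diffusion is stationary and reversible, with Dirichlet form
$\frac12\int|\nabla\phi|^2g$.

The ratio $g/p_1$ is bounded away from $0$ and $\infty$. So the Gaussian
Poincar\'e inequality ${\rm Var}_{p_1}(\phi)\le\int|\nabla\phi|^2p_1$ carries over
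to $g$, with another constant. Thus $Y$ has a spectral gap $\kappa>0$, and
$|{\rm Cov}(V(Y_0),V(Y_s))|\le e^{-\kappa s}$ for all $V\in\BB_1$. By Chebyshev's
inequality, the set of paths
\[
\AA\triangleq\acc{\va{\int_0^{T-S}\Big(V(Y_s)-\int Vg\Big)\,ds}\le\frac{\eps T}3;\
|Y_{T-S}|\le\sqrt T}
\]
satisfies
\[
\hat P[\AA]\ge1-\frac{18}{\kappa\eps^2T}-\frac1T\int|z|^2g(z)\,dz=1-o(1).
\]

Let $P'$ be the law of $(B_{S+s})_{0\le s\le T-S}$ under $P_x$. It is the Wiener
measure with initial density $p_S(\cdot-x)$. If this shifted path lies in $\AA$,
then $|B_T|\le\sqrt T$ and $|\bra{L_T-\mu,V}|\le2S/T+\eps/3+\eps/3=\eps$. It is
thus enough to bound $P'[\AA]$ from below.

By Girsanov's formula, the relative entropy of $\hat P$ with respect to $P'$ is
\[
h=\int g(z)\log\frac{g(z)}{p_S(z-x)}\,dz+\frac{T-S}2\int|b|^2g .
\]
The first term equals
\[
\int g\log g+\frac d2\log(2\pi S)+\frac1{2S}\int|z-x|^2g(z)\,dz ,
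\]
which is $o(T)$ uniformly in $|x|\le T/\log T$. The second is at most
$T(\LL(\mu)+\eps/2)$. Jensen's inequality on $\AA$ and on its complement gives the
usual entropy inequality $h\ge-\hat P[\AA]\log P'[\AA]-\log2$. Hence
\[
-\log P'[\AA]\le\frac{h+\log2}{\hat P[\AA]}\le T(\LL(\mu)+\eps)
\]
for large $T$, uniformly in $x$ and $V$.
\fin

\head{Proof of Lemma~\ref{up}.}
Let $\alpha\ge0$. We bound $V$ by $1$ during the first unit of time, and use the
Feynman--Kac formula afterwards:
\[
E_0\cro{e^{\alpha T\bra{L_T,V}};\,B_T\in Q_R}
\le e^\alpha\int p_1\ e^{(T-1)(\frac12\triangle+\alpha V)}\ind_{Q_R}\,dx .
\]
The operator on the right has norm $e^{-(T-1)\lambda(\alpha V)}$ in $L^2(\R^d)$.
Moreover $\nor{p_1}_2\le1$ and $\lambda(\alpha V)\le\alpha$. By the
Cauchy--Schwarz and Markov inequalities,
\[
P_0\cro{\bra{L_T,V}\ge y;\,B_T\in Q_R}
\le(2R)^{d/2}\exp\pare{-T\cro{\alpha(y-2/T)+\lambda(\alpha V)}} .
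\]
The function $G_V$ is nondecreasing, vanishes at $-1$, and is convex because
$\LL$ is. Its Legendre transform equals $-\lambda(\alpha V)$ for $\alpha\ge0$, and
$+\infty$ for $\alpha<0$. By the Fenchel--Moreau theorem and monotonicity,
\[
\sup_{\alpha\ge0}\acc{\alpha(y-2/T)+\lambda(\alpha V)}
=G_V^{**}(y-2/T)\ge G_V(y-3/T).
\]
\fin

\end{document}
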